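\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Magnetism and superconductivity in flat-band Hubbard models:\\
Rigorous bounds on the transition temperature via an imaginary gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper bounds on the exact transition temperature $T_c$ of the Hubbard model in terms of the singularity of its density of states.
They cover the half-filled repulsive model on bipartite lattices and the attractive model.
We find that the system is normal whenever its free energy lies above the Hartree-Fock functional continued to an imaginary gap.
On every lattice with equivalent sites, this gives $T_c\le 3U/8$ for any hopping and any interaction strength $U$.
For a class of flat bands that includes those of the Lieb, kagome, and pyrochlore lattices, it gives $T_c\le 3aU/8$ at weak coupling, where $a$ is the on-site weight of the band.
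This is only $3/2$ times the mean-field value, and the band need not be isolated.
For the three-dimensional layered Lieb lattice, we obtain $T_c\le 3U/16$ when $U$ and the interlayer hopping $t_z$ are small, and we show that a linear law cannot persist for $U\ll t_z$.
We also prove the mean-field exponent, as an upper bound, for strong power-law Van Hove singularities.
\end{abstract}

\maketitle

\section{Introduction}

A large density of states (DOS) at the Fermi energy favors magnetic and superconducting order.
In mean-field theory, a regular DOS gives a transition temperature $T_c$ that is exponentially small in $W/U$, where $W$ is the bandwidth and $U$ the interaction.
A logarithmic Van Hove singularity (VHS) reduces the exponent to $\sqrt{W/U}$ \cite{Hirsch}, and a flat-band singularity (FBS) makes $T_c$ linear in $U$ \cite{Kopnin}.
Noda, Inaba, and Yamashita unified these laws by assigning a weight to the singular part of the DOS \cite{Noda}.
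From a site-averaged gap equation they obtained $T_c\simeq aU/4$ for an FBS of weight $a$, and they observed a linear law in a dynamical mean-field study of the three-dimensional (3D) layered Lieb lattice.

Lieb lattices have since been simulated by determinant Monte Carlo in 3D \cite{Lima} and by diagrammatic Monte Carlo in 2D \cite{Tupitsyn}.
Whether the singularity weight limits the exact $T_c$ has, to our knowledge, remained open.
At $T\sim U$ a flat band has no small parameter, so that the fluctuations omitted from the gap equation are as large as the terms retained.
Bounds based on the superfluid stiffness \cite{Hazra} rely on the Kosterlitz-Thouless transition and are specific to 2D.
Convergent expansions and mixing estimates \cite{Pedra,Rouze} exclude order below a threshold in $U$ that depends on the range of the propagator or on the ratio of hopping to temperature.
Multiscale analysis improves the threshold for particular Fermi surfaces \cite{Afchain}.
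The recent Lee-Yang theorem for fermions \cite{Rayudu} excludes transitions in a nonzero ordering field, but it does not say when the zeros stay away from zero field.

In this paper, we bound the distance of these zeros from the origin and obtain a rigorous counterpart of the gap equation.
It shows that the FBS law of Ref.\,\cite{Noda} survives in the full quantum model as the inequality $T_c\le 3aU/8$, with $a$ the on-site weight.
We also give a bound for an arbitrary DOS, which shows that a flat band is necessary for a linear law at half filling.
All of our results are upper bounds; we do not prove that order occurs.

\section{Model and Method}

We consider $N$ sites with periodic boundary conditions and the Hamiltonian
\begin{align}
{\cal H}={}&\sum_{ij}K_{ij}\big(c^\dagger_{i\uparrow}c_{j\uparrow}+c^\dagger_{j\downarrow}c_{i\downarrow}\big)\nonumber\\
&-U\sum_i\big(n_{i\uparrow}-\tfrac12\big)\big(n_{i\downarrow}-\tfrac12\big).
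\label{eq_H}
\end{align}
Here $U>0$, and the Hermitian matrix $K$ contains the hopping and the chemical potential.
The order parameter is $O_i=c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}+c_{i\downarrow}c_{i\uparrow}$.
If $K$ connects only opposite sublattices of a bipartite lattice, the substitution $c_{i\downarrow}\to(-1)^ic^\dagger_{i\downarrow}$ turns Eq.\,(\ref{eq_H}) into the half-filled repulsive model and $O_i$ into the staggered spin $2(-1)^iS^x_i$.
We refer to this case as half filling, and our results then apply to both models.

Sites related by a lattice symmetry that preserves $K$ form a class.
Class $\alpha$ contains a fraction $p_\alpha$ of the sites.
We set $p=\min_\alpha p_\alpha$, and $v_i=p_\alpha^{-1/2}$ for $i$ in class $\alpha$.
The layered Lieb lattice, with intralayer hopping $t_{xy}$ and interlayer hopping $t_z$, has two classes: the edge sites $A,B$ with $p_\alpha=2/3$ and the corner sites $H$ with $p_\alpha=1/3$.

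We switch on the interaction along the path
\begin{align}
{\cal H}_u&={\cal H}+\int_u^U du'\sum_iV_i(u'),\qquad 0\le u\le U,\label{eq_path}\\
V_i(u)&=[n_{i\uparrow}-\nu_i(u)][n_{i\downarrow}-\nu_i(u)].\nonumber
\end{align}
The numbers $\nu_i(u)\in[0,1]$ may be chosen freely, provided that they are continuous in $u$ and constant on each class.
Then ${\cal H}_U={\cal H}$, while ${\cal H}_0$ is quadratic with a one-particle matrix $K_0$ satisfying $\|K_0-K\|\le U/2$.
The choice $\nu_i=1/2$ gives $K_0=K$.
With $\beta=1/T$, we define
\begin{equation}
f_u(h)=-\frac TN\ln{\rm Tr}\,e^{-\beta({\cal H}_u-h\sum_iv_iO_i)}
\end{equation}
and the susceptibility $\chi=-f_U''(0)$.

We call a temperature normal if $\chi$ stays bounded as $N\to\infty$, and we define $T_c$ as the supremum of the temperatures that are not normal.
At a normal temperature there is no spontaneous order in $O_i$ with any spatial pattern, whether antiferromagnetic, ferrimagnetic, or incommensurate (see Appendix \ref{sec_edge}).
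Our bounds therefore apply to the ordering temperature.

The zeros of the partition function lie at $h=\pm is_1,\pm is_2,\dots$ with $0<s_1\le s_2\le\cdots$ \cite{Rayudu}.
We introduce the correlation free energy and the free response to an imaginary field,
\begin{equation}
{\cal E}=f_0(0)-f_U(0),\qquad {\cal R}(s)=f_0(is)-f_0(0).
\end{equation}
Our central result is that, on every finite lattice and for every $0<s<\pi T\sqrt p$,
\begin{equation}
s_1\ge s-\sqrt{U[{\cal R}(s)+{\cal E}]},\qquad \chi\le\frac{2}{\sqrt p\,s_1}.
\label{eq_edge}
\end{equation}
It is derived in Appendices \ref{sec_ineq} and \ref{sec_edge}.
A temperature is thus normal if, for some such $s$,
\begin{equation}
\frac{s^2}{U}>\limsup_{N\to\infty}\,[{\cal R}(s)+{\cal E}].
\label{eq_crit}
\end{equation}
The response is bounded through the normalized local DOS $\rho_\alpha$ of $K_0$:
\begin{align}
{\cal R}(s)&\le\sum_\alpha p_\alpha\int d\epsilon\,\rho_\alpha(\epsilon)\,r(s/\sqrt{p_\alpha},\epsilon),\label{eq_R}\\
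r(w,\epsilon)&=-T\sum_{n\in\mathbb Z}\ln\Big(1-\frac{w^2}{\omega_n^2+\epsilon^2}\Big),\nonumber
\end{align}
where $\omega_n=(2n+1)\pi T$.
Note that $r(w,\epsilon)\le r(w,0)=-2T\ln\cos(w/2T)$.

The criterion has a simple meaning for $p=1$ and constant $\nu_i$.
The variational principle states that $f_U(0)\le f_0(\Delta)+\Delta^2/U$ for every real gap $\Delta$.
Equation (\ref{eq_crit}) states that an ordered system must obey the same inequality for imaginary gaps $\Delta=is$ with $s<\pi T$.
If ${\cal E}$ is dropped and $s\to0$, the criterion becomes
\begin{equation}
\frac1U>\int d\epsilon\,\rho(\epsilon)\frac{\tanh(\epsilon/2T)}{2\epsilon}.
\end{equation}
Equality here is the gap equation solved in Ref.\,\cite{Noda} with the Lambert function.
All fluctuation effects are therefore contained in the single number ${\cal E}$, which can be estimated without knowing the phase of the system.

\section{Phase diagram}

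We begin with a bound that holds at every interaction strength.
When $\nu_i(u)$ follows the density of ${\cal H}_u$, the equation of motion gives (see Appendix \ref{sec_corr})
\begin{equation}
{\cal E}\le\frac{U^2}{32T}.
\label{eq_E}
\end{equation}
Suppose that all sites are equivalent, and take $s=\pi T/2$, so that ${\cal R}\le T\ln2$.
With $\theta=T/U$, Eq.\,(\ref{eq_crit}) holds if
\begin{equation}
\frac{\pi^2}{4}\theta>\ln2+\frac1{32\theta^2}.
\label{eq_theta}
\end{equation}
This is true for all $\theta\ge3/8$, because $3\pi^2/32=0.925\ldots$ and $\ln2+2/9=0.915\ldots$.
Hence
\begin{equation}
T_c\le\frac38U\qquad(p=1)
\label{eq_universal}
\end{equation}
in any dimension, for any hopping, and at any filling of the attractive model.
The mean-field value in the most favorable case, where all states lie at the Fermi energy, is $U/4$.

We next turn to the half-filled layered Lieb lattice.
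The results of Sec.\,\ref{sec_weak} give two bounds.
First, there is a number $\delta>0$ such that
\begin{equation}
T_c\le\frac3{16}U\qquad\text{for } U,\,t_z<\delta\,t_{xy},
\label{eq_lieb1}
\end{equation}
whatever the ratio $t_z/U$.
Second, for all $U>0$ and $0<t_z\le t_{xy}$,
\begin{equation}
T_c\le C\,U\min\big\{1,\sqrt{U/t_z}\big\}
\label{eq_lieb2}
\end{equation}
with a numerical constant $C$ (see Appendix \ref{sec_lieb}).

Equation (\ref{eq_lieb1}) limits the enhancement that can be gained by reducing $t_z$.
Equation (\ref{eq_lieb2}) shows that $T_c/U\to0$ as $U/t_z\to0$.
Reference \cite{Noda} argued within mean-field theory that the narrow band acts as a flat band only when $U$ exceeds its width.
We see that $U\gtrsim t_z$ is necessary for a linear law in the exact model as well.
For $U\gg W$, where $T_c$ is expected to decrease as $1/U$, our bounds remain valid but are not informative.

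\section{Weakly interacting region}
\label{sec_weak}

We first treat the FBS.
Consider a stack of identical layers, $K=K_\parallel\otimes1+1\otimes K_\perp$.
Here $K_\parallel$ is a periodic finite-range hopping matrix in any dimension.
The matrix $K_\perp$ is translation invariant along the stack and includes the chemical potential.
A single layer is allowed, in which case $K_\perp$ is a number.
We assume that $K_\parallel$ has a flat band at zero energy with the following two properties.
\begin{itemize}
\item[(i)] Its weight in the local DOS is $a>0$ on one class of sites and zero on the other classes.
\item[(ii)] The fraction $p_0$ of that class satisfies $p_0<4p$.
\end{itemize}
Both are automatic when all sites are equivalent.
The band may be degenerate, and other bands may touch or cross it.

Under these assumptions, there is a $\delta>0$, depending only on $K_\parallel$, such that
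\begin{equation}
T_c\le\frac38\,aU\qquad\text{for } U<\delta,\ \|K_\perp\|<\delta.
\label{eq_FBS}
\end{equation}
The derivation is given in Appendix \ref{sec_fbs}.
It uses a fermionic Brascamp-Lieb inequality \cite{Carlen} to compare the flat band with independent Hubbard chains of interaction $aU$.
The criterion then reduces to Eq.\,(\ref{eq_theta}) with $\theta=T/aU$.
Since $K_\perp$ includes the chemical potential, the Fermi energy of the attractive model may lie anywhere in the narrow band.

The Lieb lattice has $a=1/2$ on the edge sites and $p_0=2p$, which yields Eq.\,(\ref{eq_lieb1}).
The corresponding Hartree-Fock value is $aU/4=U/8$ \cite{Ying}.
Note that $a$ is a local weight here; the site average used in Ref.\,\cite{Noda} is $p_0a=1/3$.
The 3D perovskite Lieb lattice \cite{Lima} has $a=2/3$ and $p_0=3p$, so that $T_c\le U/4$ at weak coupling.
For the attractive model on the pyrochlore ($a=1/2$) and kagome ($a=1/3$) lattices, we find $T_c\le3U/16$ and $T_c\le U/8$, respectively.

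We next allow an arbitrary singularity on any periodic lattice at half filling.
We replace the singularity weight by the function
\begin{equation}
a(\epsilon)=\max_\alpha\int_{|\epsilon'|\le\epsilon}d\epsilon'\rho_\alpha(\epsilon'),
\end{equation}
where $\rho_\alpha$ is the local DOS of $K$ on the infinite lattice, and we define
\begin{equation}
I_k(T)=\int_T^\infty\frac{a(\epsilon)^k}{\epsilon^2}\,d\epsilon.
\end{equation}
In Appendix \ref{sec_vhs} we show that, for every $U>0$, the temperature $T$ is normal if
\begin{equation}
\frac{11}{10}\,UI_1(T)+\frac{U^3I_3(T)}{T^2}<p.
\label{eq_general}
\end{equation}
The left side decreases with $T$, so any such $T$ bounds $T_c$.
The first term is the gap equation up to a constant factor, and the second is the price of the fluctuations.

Equation (\ref{eq_general}) has three consequences.
The first concerns an arbitrary FBS.
Since $TI_k(T)\to a(0)^k$ as $T\to0$, and $11p/20+p^3/8<p$, we obtain
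\begin{equation}
\limsup_{U\to0}\frac{T_c}{U}\le\frac{2a(0)}{p}.
\label{eq_linear}
\end{equation}
This needs neither (i) nor (ii).
In particular, $T_c/U\to0$ unless the DOS has a delta function at the Fermi energy.

The second concerns a power-law VHS, $\rho_\alpha\lesssim|\epsilon|^{-\eta}$, with $2/3<\eta<1$.
Write $a(\epsilon)\le(\epsilon/W)^{1-\eta}$ and $y=(U/W)(W/T)^\eta$.
The left side of Eq.\,(\ref{eq_general}) is then at most $11y/(10\eta)+y^3/(3\eta-2)$, and so
\begin{equation}
T_c\le C_{\eta,p}\,W\,(U/W)^{1/\eta}.
\end{equation}
This is the exponent predicted by the gap equation.

The third concerns weaker singularities.
For $\eta<2/3$, which includes a logarithmic or a bounded DOS, $I_3(0)$ is finite and $UI_1(T)\to0$ at $T\propto U^{3/2}$.
We then have
\begin{equation}
T_c\le[1+o(1)]\sqrt{I_3(0)/p}\;U^{3/2}.
\end{equation}
In this regime the bound falls short of the mean-field laws, which for a logarithmic or bounded DOS are smaller than any power of $U$.

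\section{Summary}

We derived a criterion for the absence of magnetic and superconducting order in the Hubbard model by bounding its first Lee-Yang zero.
The criterion is the gap equation at an imaginary gap, corrected by the correlation free energy.
It gives $T_c\le3U/8$ on all lattices with equivalent sites and $T_c\le3aU/8$ for weakly interacting flat bands satisfying (i) and (ii).
The singularity weight of Ref.\,\cite{Noda} thus limits the exact transition temperature, with a constant within a factor of $3/2$ of mean-field theory.

We have not shown that $3/8$ is optimal.
Replacing it by $1/4$, recovering the exponentially small laws, and proving matching lower bounds are beyond the present argument.

\appendix

\section{Derivation of a differential inequality}
\label{sec_ineq}

Let $Z$ be the partition function of ${\cal H}_u-\sum_ih_iO_i$.
It is even under $h\to-h$, and hence real for imaginary fields $h_i=iw_i$.
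With $F=-T\ln|Z|$, we show that wherever $Z\ne0$,
\begin{equation}
\frac{\partial^2F}{\partial w_i\partial w_j}\ge0,\qquad
\frac{\partial F}{\partial u}\le\frac14\sum_i\Big(\frac{\partial F}{\partial w_i}\Big)^2.
\label{eq_HJ}
\end{equation}

At a given $u$, write ${\cal H}_u={\cal K}'-u\sum_iV_i+{\rm const}$, where ${\cal K}'$ has the form of the quadratic term in Eq.\,(\ref{eq_H}).
Since $d{\cal H}_u/du=-\sum_iV_i$, the derivative $\partial F/\partial u$ may be computed with ${\cal K}'$, $\nu_i$, and the constant held fixed.

Divide $[0,\beta)$ into $M$ steps of length $\delta\tau$, and label the space-time points by $x=(i,\tau)$.
Define
\begin{equation}
G_{xx'}=\langle{\cal T}c^\dagger_{i\uparrow}(\tau)c_{j\uparrow}(\tau')\rangle_{{\cal K}'}-\nu_i\delta_{xx'},
\end{equation}
with creation operators placed on the left at equal times.
For diagonal matrices $z$ and $y$, and $\lambda=u\,\delta\tau$, let
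\begin{equation}
Q=\prod_x\big(1+\lambda\partial_{z_x}\partial_{y_x}\big)\det\big(1+zGyG^\dagger\big).
\end{equation}
The Cauchy-Binet formula gives
\begin{equation}
Q=\sum_{X,I,J}\lambda^{|X|}z^Iy^J\,|\det G_{I\cup X,J\cup X}|^2,
\label{eq_minors}
\end{equation}
where $I$ and $J$ are disjoint from $X$ and $|I|=|J|$.
A closely related expansion in minors is used in Ref.\,\cite{Rayudu2}.

In the Dyson series for $Z/{\rm Tr}\,e^{-\beta{\cal K}'}$, consider the term with pairs created at $I$, pairs annihilated at $J$, and interactions at $X$.
By Wick's theorem it factorizes into the up-spin minor in Eq.\,(\ref{eq_minors}) and the down-spin minor, which is its complex conjugate.
Thus $Q$ at $z_x=y_x=h_i\delta\tau$ is a Riemann sum for this series, in which coinciding times have vanishing weight as $M\to\infty$.
Without the shift $\nu_i$, every minor is a time-ordered thermal average of operators of unit norm, and it is bounded by 1 by H\"older's inequality.
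With the shift, an $n\times n$ minor is bounded by $2^n$.
The sums therefore converge locally uniformly in complex $u$ and $h_i$, together with all derivatives.
It suffices to prove Eq.\,(\ref{eq_HJ}) for $F=-T\ln|Q|$.

We call a polynomial stable if it does not vanish when all variables have positive real parts.
The determinant equals $\det z\,\det(z^{-1}+GyG^\dagger)$.
It is stable because the last matrix has a positive-definite Hermitian part.

Each factor $1+\lambda\partial_{z_x}\partial_{y_x}$ preserves stability, which is a case of the Lieb-Sokal lemma \cite{LiebSokal}.
To see this, let $P$ be stable and of degree at most one in each variable.
Then $\partial_zP/P$ is either zero or $1/(z-z_0)$ with ${\rm Re}\,z_0\le0$, and in the latter case it has a positive real part.
By Hurwitz's theorem, $\partial_zP=\lim_{z\to\infty}P/z$ is stable or identically zero.
Hence $\partial_y\partial_zP/P$ is zero or a product of two numbers with positive real parts.
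It is never negative, and so $P+\lambda\partial_y\partial_zP\ne0$.
We conclude that $Q$ is stable.
Letting $M\to\infty$ and using Hurwitz's theorem again, we recover the Lee-Yang theorem of Ref.\,\cite{Rayudu} for the field $h_i=hv_i$.

Now let all variables be imaginary, with $Q\ne0$, and let $\zeta,\zeta'$ be any two of them.
Since $Q$ is even and has real coefficients, $\partial_\zeta\ln Q$ is imaginary.
Its real part cannot become negative when $\zeta'$ is moved into the right half plane.
Therefore
\begin{equation}
\partial_\zeta\partial_{\zeta'}\ln Q\ge0,
\label{eq_rayleigh}
\end{equation}
which is the Rayleigh inequality for stable polynomials \cite{Branden}.
Because $\partial/\partial w_i=i\,\delta\tau\sum_\tau(\partial_{z_x}+\partial_{y_x})$, the first part of Eq.\,(\ref{eq_HJ}) follows.

A cyclic shift of the times changes only the signs of some rows and columns of $G$, and it leaves $Q$ invariant.
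Thus $\partial F/\partial w_i=-i(\partial_{z_x}+\partial_{y_x})\ln Q$ for any $x=(i,\tau)$.
Using Eq.\,(\ref{eq_rayleigh}) and the fact that the first derivatives are imaginary, we find
\begin{equation}
\frac{\partial_{z_x}\partial_{y_x}Q}{Q}\ge(\partial_{z_x}\ln Q)(\partial_{y_x}\ln Q)\ge-\frac14\Big(\frac{\partial F}{\partial w_i}\Big)^2.
\end{equation}
Finally, $\partial_\lambda Q=\sum_x\partial_{z_x}\partial_{y_x}Q$, since $Q$ has degree at most one in each variable.
Multiplying by $-T\delta\tau/Q$ gives the second part of Eq.\,(\ref{eq_HJ}).

\section{Derivation of the bound on $s_1$}
\label{sec_edge}

Differential inequalities of Burgers type are a standard source of mean-field bounds for Ising ferromagnets \cite{Aizenman}.
Here we use one at imaginary field to follow a zero, in the spirit of the capacity and barrier methods for stable polynomials \cite{Gurvits,Marcus}.

For $h_i=hv_i$, the function $Z(h)$ is even, nonconstant, and entire of exponential type.
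Hadamard's theorem gives
\begin{equation}
Z(h)=Z(0)\prod_j\big(1+h^2/s_j^2\big),
\label{eq_product}
\end{equation}
with at least one factor.
Hence $\psi(u,s)=f_u(is)$ is strictly convex in $s$ on $[0,s_1(u))$, has zero slope at $s=0$, and diverges at $s_1(u)$.

On this interval, $\partial F/\partial w_i$ takes a common value $\phi_\alpha$ on each class.
It vanishes at $s=0$, so the first part of Eq.\,(\ref{eq_HJ}) gives $\phi_\alpha\ge0$.
The second part then yields
\begin{equation}
\partial_u\psi\le\frac14\sum_\alpha p_\alpha\phi_\alpha^2\le\frac14\Big(\sum_\alpha\sqrt{p_\alpha}\,\phi_\alpha\Big)^2=\frac14(\partial_s\psi)^2.
\end{equation}

For $q>0$, define
\begin{equation}
g(u)=\min_{0\le s<s_1(u)}[\psi(u,s)-qs].
\end{equation}
The minimum is attained at the unique point where $\partial_s\psi=q$.
Positivity of $Z$ on a compact interval of $s$ persists under a small change of $u$.
By the implicit function theorem, this point and $g$ are therefore continuously differentiable in $u$, and $g'=\partial_u\psi\le q^2/4$.
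For any $s<s_1(0)$ we obtain
\begin{equation}
f_U(0)-qs_1(U)\le g(U)\le f_0(is)-qs+\frac{Uq^2}{4}.
\end{equation}
Thus $s_1(U)\ge s-({\cal R}+{\cal E})/q-Uq/4$ for every $q>0$.
Since $s_1(U)$ is finite, ${\cal R}+{\cal E}\ge0$, and optimizing $q$ gives the first part of Eq.\,(\ref{eq_edge}).

From Eq.\,(\ref{eq_product}), $\chi=(2T/N)\sum_js_j^{-2}$ and
\begin{equation}
-f_U'(s_1)=\frac TN\sum_j\frac{2s_1}{s_1^2+s_j^2}\ge\frac{s_1\chi}{2}.
\end{equation}
The left side is at most $\max_iv_i\|O_i\|=p^{-1/2}$, which gives the second part.
Equation (\ref{eq_product}) also implies $f_U(0)-f_U(h)\le\chi h^2/2$ for real $h$.
By Eq.\,(\ref{eq_minors}), all Taylor coefficients of $Z$ in the $h_i$ are nonnegative.
The same quadratic bound therefore holds for every pattern with $|h_i|\le hv_i$, and a bounded $\chi$ excludes spontaneous order in all of them.

It remains to treat $u=0$.
Let $G_n=(i\omega_n-K_0)^{-1}$ and $X_n=v^{1/2}G_nv^{1/2}$, with $v={\rm diag}(v_i)$.
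The Nambu determinant gives
\begin{equation}
Z(is)/Z(0)=\prod_{n\in\mathbb Z}\det\big(1-s^2X_n^\dagger X_n\big).
\end{equation}
Since $\|X_n\|\le1/(\pi T\sqrt p)$, we have $s_1(0)\ge\pi T\sqrt p$.
As $G_n$ is normal, H\"older's inequality and the Lieb-Thirring trace inequality \cite{LiebThirring} give, for integers $k\ge1$,
\begin{equation}
{\rm Tr}(X_n^\dagger X_n)^k\le{\rm Tr}\big(v^{1/2}|G_n|v^{1/2}\big)^{2k}\le{\rm Tr}\,v^{2k}|G_n|^{2k}.
\end{equation}
Expanding the logarithm of the determinant yields Eq.\,(\ref{eq_R}).

\section{Correlation free energy at arbitrary interaction}
\label{sec_corr}

We choose $\nu_i(u)=\langle n_{i\sigma}\rangle_u$, the thermal density of ${\cal H}_u$.
It is independent of $\sigma$ by time-reversal symmetry.
With this choice, Eq.\,(\ref{eq_path}) is an ordinary differential equation for the on-site potentials, with a smooth and bounded right side.
It has a unique solution backward from $u=U$, and this solution respects the classes.

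Equip the operators with the inner product $(A,B)=\langle A^\dagger B+BA^\dagger\rangle_u$.
The map ${\cal L}A=[A,{\cal H}_u]$ is self-adjoint.
Expansion in energy eigenstates shows that $\langle A^\dagger B\rangle_u=(A,n_F({\cal L})B)$, where $n_F$ is the Fermi function.

Let $c_k$ be the up-spin eigenmodes of ${\cal K}'$, with energies $\epsilon_k$.
Let $\xi_k$ be the same linear combinations of $\xi_i=(n_{i\downarrow}-\nu_i)c_{i\uparrow}$.
Then
\begin{equation}
({\cal L}-\epsilon_k)c_k=-u\xi_k,\qquad(c_k,\xi_k)=0,
\end{equation}
and $\sum_k\|\xi_k\|^2=\sum_i\nu_i(1-\nu_i)\le N/4$.
Since $n_F$ has Lipschitz constant $\beta/4$,
\begin{align}
\sum_i\langle V_i\rangle_u&=\sum_k\big([n_F({\cal L})-n_F(\epsilon_k)]c_k,\xi_k\big)\nonumber\\
&\le\frac{\beta u}{4}\sum_k\|\xi_k\|^2\le\frac{N\beta u}{16}.
\end{align}
Integrating $df_u(0)/du=-\sum_i\langle V_i\rangle_u/N$ gives Eq.\,(\ref{eq_E}).

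\section{Derivation of the FBS bound}
\label{sec_fbs}

We first establish an estimate for removing modes away from the Fermi energy.
Let $P$, $P_+$, and $P_-$ be mutually orthogonal one-particle projectors, and let $e_i$ be the orbital at site $i$.
Write $c(\varphi)$ for the annihilator of the orbital $\varphi$, which is complex conjugated for down spins.
For each spin, set
\begin{equation}
c=c(Pe_i),\quad b=c(P_+e_i),\quad d^\dagger=c(P_-e_i),
\end{equation}
and $c'=c+b+d^\dagger$.
Define $n'=c'^\dagger c'$, $m=c^\dagger c+\|P_-e_i\|^2$, and $a'=\{c',c'^\dagger\}$.

With $\gamma=(c+c')/2$, the anticommutation relations give
\begin{equation}
n'-m=\gamma^\dagger b-\gamma d+{\rm H.c.},\qquad\{\gamma,\gamma^\dagger\}\le a'.
\end{equation}
For any $A>0$ and any Hermitian $Y$ commuting with these operators, completing two squares gives
\begin{equation}
\pm Y(n'-m)\le A(b^\dagger b+d^\dagger d)+a'Y^2/A.
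\end{equation}
We apply this to each spin, with $Y=(n'+m)/2-\nu$ formed from the opposite spin, and add the results.
If $\kappa$ bounds both $\|n'-\nu\|$ and $\|m-\nu\|$, then
\begin{align}
\pm\big[(n'_\uparrow-\nu)(n'_\downarrow-\nu)&-(m_\uparrow-\nu)(m_\downarrow-\nu)\big]\nonumber\\
&\le A{\cal N}_i+2a'\kappa^2/A.
\label{eq_proj}
\end{align}
Here ${\cal N}_i=\sum_\sigma(b^\dagger b+d^\dagger d)$.
The sum ${\cal N}=\sum_i{\cal N}_i$ counts the particles in $P_+$ and the holes in $P_-$.

We now take $P$ to be the flat-band projector in every layer.
In a finite system, we omit from $P$ the momenta at which another band also has zero energy.
They form a vanishing fraction of all momenta, so the on-site weight of $P$ tends to $a$, and we denote it by the same letter.
Let $P_+$ and $P_-$ project on the remaining states of $K_\parallel$ with nonnegative and negative energies.
All three projectors commute with $K$, and $n'=n_{i\sigma}$.

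Define $\overline{\cal H}_u$ by replacing $n_{i\sigma}$ with $m_{i\sigma}$ in the interaction term of Eq.\,(\ref{eq_H}) and in the $V_i$ of Eq.\,(\ref{eq_path}).
Equation (\ref{eq_proj}), with $a'=\kappa=1$, gives
\begin{equation}
\pm({\cal H}_u-\overline{\cal H}_u)\le2U(A{\cal N}+2N/A).
\label{eq_compare}
\end{equation}
In $\overline{\cal H}_u$, the modes outside $P$ are free and decoupled from the flat band.

On sites outside the flat-band class, $m_{i\sigma}$ is a number, and we take $\nu_i$ equal to it.
On the flat-band class, $m_{i\sigma}=\|P_-e_i\|^2+a\hat n_{i\sigma}$, where $\hat n_{i\sigma}$ is the occupation of the normalized orbital $Pe_i/\sqrt a$.
There we take $\nu_i(u)=\|P_-e_i\|^2+a\hat\nu(u)$, with $\hat\nu$ specified below.

Let $j$ label the columns of flat-band sites along the stack.
The normalized orbitals of one column are orthonormal, and the projectors $\Pi_j$ on their spans satisfy $a\sum_j\Pi_j=P$.
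Up to a $u$-independent constant, the flat-band part of $\overline{\cal H}_u$ is therefore $a\sum_j\hat{\cal H}_{j,u}$.
Each $\hat{\cal H}_{j,u}$ is a copy of the same Hubbard chain, built on the orbitals of column $j$.
It has hopping $K_\perp$, a uniform potential, and interaction $au$, and it obeys
\begin{equation}
\frac{d\hat{\cal H}_{j,u}}{du}=-a\sum_{i\in j}(\hat n_{i\uparrow}-\hat\nu)(\hat n_{i\downarrow}-\hat\nu).
\end{equation}
We choose $\hat\nu(u)$ to be the thermal density of this chain.
By Appendix \ref{sec_corr}, its correlation free energy per site is at most $(aU)^2/32T$.

Different columns overlap, and their Hamiltonians do not commute.
We separate them with the Brascamp-Lieb inequality for Clifford algebras of Carlen and Lieb \cite{Carlen}.
It states that if $a\sum_j\Pi_j\le1$, and each Hermitian $B_j$ belongs to the fermion algebra generated by the range of $\Pi_j$, then
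\begin{equation}
{\rm tr}\exp\Big(a\sum_jB_j\Big)\le\prod_j\big({\rm tr}\,e^{B_j}\big)^a,
\end{equation}
where ${\rm tr}$ is the normalized trace.
We use it with $B_j=-\beta\hat{\cal H}_{j,u}$.
At $u=0$ it is an equality, because the flat band then consists of independent free chains whose number is $a$ times the number of columns.
The flat band thus contributes at most $p_0a\,(aU)^2/32T$ to ${\cal E}$.

The other modes have excitation energies of at least $|\epsilon|-\|K_\perp\|$, where $\epsilon$ is their energy in $K_\parallel$.
Equation (\ref{eq_compare}) shifts these energies by $\pm2AU$.
Monotonicity of the free energy gives, as $N\to\infty$,
\begin{align}
{\cal E}\le{}&\frac{p_0a^3U^2}{32T}+\frac{8U}{A}\nonumber\\
&+8AU\!\int_{\epsilon\ne0}\!d\epsilon\,\rho_\parallel(\epsilon)\,n_F\big(|\epsilon|-\|K_\perp\|-2AU\big),
\end{align}
where $\rho_\parallel$ is the DOS per site of $K_\parallel$.
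Fix a constant $C_0$, and let $U$ and $\|K_\perp\|$ tend to zero with $3aU/8\le T\le C_0U$.
For fixed $A$ the integral tends to zero, uniformly in $T$, by dominated convergence.
Since $A$ is arbitrary,
\begin{equation}
{\cal E}\le\frac{p_0a^3U^2}{32T}+o(U).
\end{equation}

For the response we take $s=\pi T\sqrt{p_0}/2$, which is less than $\pi T\sqrt p$ by assumption (ii).
In Eq.\,(\ref{eq_R}), $r/T$ is bounded, and it is $O(T/|\epsilon|)$ away from $\epsilon=0$.
Moreover, $K_0\to K_\parallel\otimes1$ in norm, so the local DOS converges weakly to that of $K_\parallel$.
Only the delta function contributes in the limit, and assumption (i) gives
\begin{equation}
{\cal R}(s)\le p_0aT\ln2+o(U).
\end{equation}
After division by $p_0aT$, Eq.\,(\ref{eq_crit}) reduces to Eq.\,(\ref{eq_theta}) with $\theta=T/aU$, up to a uniform $o(1)$ error.
That inequality holds with a fixed margin for $\theta\ge3/8$.

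For $T>C_0U$, we instead use the path of Appendix \ref{sec_corr} and the same $s$.
Then ${\cal E}\le U^2/32T$ and ${\cal R}\le-2T\ln\cos(\frac\pi4\sqrt{p_0/p})$, so that Eq.\,(\ref{eq_crit}) holds when $C_0$ is large enough.
This completes the proof of Eq.\,(\ref{eq_FBS}).

\section{Derivation of the bound for a general singularity}
\label{sec_vhs}

Bounds on the correlation energy in terms of the DOS were obtained for ground states in Refs.\,\cite{Bach,Wojtkiewicz}.
Here we apply Eq.\,(\ref{eq_proj}) shell by shell.
We work at half filling with $\nu_i=1/2$, so that every local DOS is even.
We use the finite-volume $a(\epsilon)$ and $I_k$.
Their upper limits as $N\to\infty$ do not exceed the infinite-volume values, by weak convergence of the DOS and Fatou's lemma.

Let $\Lambda_l=2^lT$ for $l\ge0$, and let $P_l$ project on $|K|\le\Lambda_l$.
At a given site, set $a_l=\|P_le_i\|^2\le a(\Lambda_l)$ and
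\begin{equation}
V_i^{(l)}=\prod_\sigma\big[c_\sigma^\dagger(P_le_i)c_\sigma(P_le_i)-a_l/2\big].
\end{equation}
Then $V_i^{(0)}\le a(T)^2/4$, and $V_i^{(l)}=V_i$ for large $l$.

We use Eq.\,(\ref{eq_proj}) with $P=P_{l-1}$ and with $P_\pm$ the positive and negative halves of the $l$th shell.
Here $\|P_-e_i\|^2=(a_l-a_{l-1})/2$, $a'=a_l$, and $\nu=\kappa=a_l/2$.
Choosing $A=\Lambda_l/4U$ gives
\begin{equation}
U\big(V_i^{(l)}-V_i^{(l-1)}\big)\le\frac{\Lambda_l}{4}{\cal N}_i^{(l)}+\frac{2U^2a(\Lambda_l)^3}{\Lambda_l}.
\end{equation}
In this shell $|\epsilon|>\Lambda_l/2$, so the first term lowers each excitation energy by at most one half.
Summing over the shells, we obtain
\begin{align}
{\cal E}\le{}&\frac{Ua(T)^2}{4}+2U^2\sum_{l\ge1}\frac{a(\Lambda_l)^3}{\Lambda_l}\nonumber\\
&+2T\sum_\alpha p_\alpha\int_{|\epsilon|>T}d\epsilon\,\rho_\alpha(\epsilon)\,e^{-|\epsilon|/2T}.
\end{align}

Since $a(\epsilon)$ is nondecreasing, $a(T)\le TI_1$ and $\sum_{l\ge1}a(\Lambda_l)^3/\Lambda_l\le2I_3$.
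Integration by parts gives
\begin{equation}
\int d\epsilon\,\frac{\rho_\alpha(\epsilon)}{\max(T,|\epsilon|)}\le I_1.
\label{eq_I1}
\end{equation}
With $e^{-|\epsilon|/2T}\le2T/(e|\epsilon|)$ and $4/e<1.5$, we find
\begin{equation}
{\cal E}\le\tfrac14UT^2I_1^2+4U^2I_3+1.5\,T^2I_1.
\end{equation}

We now take $s=2T\sqrt p$.
For $0\le x\le4/\pi^2$ we have $-\ln(1-x)\le1.3\,x$, and so
\begin{equation}
r(2T,\epsilon)\le5.2\,T^2\,\frac{\tanh(\epsilon/2T)}{2\epsilon}\le\frac{2.6\,T^2}{\max(T,|\epsilon|)}.
\end{equation}
Equations (\ref{eq_R}) and (\ref{eq_I1}) then give ${\cal R}\le2.6\,T^2I_1$.
If Eq.\,(\ref{eq_general}) holds, then $UI_1<1$ and
\begin{equation}
{\cal R}+{\cal E}\le4.35\,T^2I_1+4U^2I_3<\frac{4pT^2}{U}=\frac{s^2}{U},
\end{equation}
which is Eq.\,(\ref{eq_crit}).

\section{Narrow band of the layered Lieb lattice}
\label{sec_lieb}

In this Appendix, $C$ denotes numerical constants.
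The local DOS is the convolution of that of one Lieb layer with that of a chain, $1/(\pi\sqrt{4t_z^2-\epsilon^2})$.
A layer has a flat band, of local weight at most $1/2$, and two bands $\pm t_{xy}\sqrt{4+2\cos k_x+2\cos k_y}$.
The DOS of the latter is bounded except for logarithms at $\pm2t_{xy}$, and hence belongs to every $L^q$ with $q<\infty$.

By H\"older's inequality with $q=6$, the dispersive bands put a weight of at most $C(\epsilon/t_{xy})^{5/6}$ on any interval of length $2\epsilon$.
Convolution preserves this bound.
For $\epsilon\le2t_z$, the flat band contributes at most $\pi^{-1}\arcsin(\epsilon/2t_z)\le\epsilon/4t_z$ to $a(\epsilon)$.
For $t_z\le t_{xy}$ we thus have
\begin{equation}
a(\epsilon)\le\min\big\{1,\,C(\epsilon/t_z)^{5/6}\big\}.
\end{equation}
It follows that $I_1\le Ct_z^{-5/6}T^{-1/6}$ and $I_3\le C/t_z$.

For $U\le t_z$ and $T=BU^{3/2}t_z^{-1/2}$, the left side of Eq.\,(\ref{eq_general}) is at most $C(B^{-1/6}+B^{-2})$.
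This is less than $p=1/3$ for a large constant $B$.
For $U>t_z$, we take $T=BU$ and use $I_k\le1/T$.
Together these prove Eq.\,(\ref{eq_lieb2}).

We add a remark on the isotropic point $t_z=t_{xy}$.
The chain DOS belongs to $L^{3/2}$, so its convolution with the dispersive bands is bounded.
The flat-band contribution is also bounded near $\epsilon=0$.
The peak at the Fermi energy, modeled by a logarithm in Ref.\,\cite{Noda}, therefore has a finite height.

\end{document}
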